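# On the Decidability of the Orbit Problem for Commuting Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Kannan and Lipton's Orbit Problem in two directions at once: the target is a vector space $\mathcal V$, and the orbit is generated by finitely many commuting rational matrices. We show that the problem is decidable when $\mathcal V$ has dimension at most two. It is undecidable when $\mathcal V$ has dimension four, even if the matrices and $\mathcal V$ are fixed. An algorithm for dimension three would compute the approximation type of every real algebraic number. Over number fields, the problem is decidable for dimension one and undecidable for dimension two.

## 1. Introduction

The *Orbit Problem* asks whether a rational vector $\boldsymbol x$ is carried to a given vector $\boldsymbol y$ by some power of a rational matrix $\boldsymbol A$. Kannan and Lipton [KL86] solved it in polynomial time. Their theorem has since been extended in two directions.

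The first replaces $\boldsymbol y$ by a subspace. Chonev, Ouaknine and Worrell [COW16a] proved decidability for targets of dimension at most three, whatever the size of the matrix. Dimension four contains the Skolem Problem of order five, which long blocked further progress. Recent preprints, building on work on Vojta's conjecture, establish decidability of the Skolem Problem in all orders [Bac26, JH26, Kra26]. By these results, the case of one matrix is decidable in every target dimension.

The second direction keeps a point target but allows several commuting matrices. Cai, Lipton and Zalcstein [CLZ00] treated two matrices, and Babai, Beals, Cai, Ivanyos and Luks [BBC+96] treated any number.

This paper concerns the common generalisation, which we call the *Commuting Orbit Problem*:

> Given pairwise commuting matrices $\boldsymbol A_1,\dots,\boldsymbol A_k\in\mathbb Q^{m\times m}$, a vector $\boldsymbol x\in\mathbb Q^m$ and a subspace $\mathcal V\subseteq\mathbb Q^m$, decide whether $\boldsymbol A_1^{n_1}\cdots\boldsymbol A_k^{n_k}\boldsymbol x\in\mathcal V$ for some $\boldsymbol n\in\mathbb N^k$.

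Here $\mathbb N$ includes $0$, and we call such an $\boldsymbol n$ a *witness*. With no restriction on $\mathcal V$, this problem encodes Hilbert's Tenth Problem (cf. [BHH+08]). As for one matrix, the question is how far the dimension of the target can be raised.

We locate the boundary to within one dimension. The problem is decidable for targets of dimension two, with no restriction on $k$ or $m$, and undecidable for targets of dimension four. Dimension three contains an open problem of Diophantine approximation. For affine targets, the corresponding statements are decidability for lines and undecidability in dimension three. None of our proofs uses the recent results on the Skolem Problem or on Vojta's conjecture.

A small example shows what commuting matrices can do. Let

$$
\boldsymbol A_1=\begin{bmatrix}1&0&0&0\\2&1&0&0\\2&2&1&0\\0&0&0&1\end{bmatrix},\quad
\boldsymbol A_2=\begin{bmatrix}1&0&0&0\\0&1&0&0\\-2&0&1&0\\0&0&0&1\end{bmatrix},\quad
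\boldsymbol A_3=\begin{bmatrix}1&0&0&0\\0&1&0&0\\0&0&1&0\\0&0&0&2\end{bmatrix},\quad
\boldsymbol x=\begin{bmatrix}1\\0\\0\\2\end{bmatrix}.
$$

The orbit consists of the points $(1,\,2n_1,\,2n_1^2-2n_2,\,2^{n_3+1})$. For the plane $\mathcal V=\{\boldsymbol u:u_3=0,\ u_2=u_4\}$, the witnesses are exactly the triples $(2^l,4^l,l)$. Thus a plane already expresses squaring and exponentiation, and the set of witnesses need not be semilinear.

In general, a target of dimension $t$ supplies $t-1$ *parameters*, and only these can occur non-linearly. The exponents $n_i$ supply arbitrarily many further unknowns, but these occur linearly. Matiyasevich's theorem on equations in nine unknowns [Jon82] therefore gives undecidability in dimension ten. To reach dimension four we have to work with three parameters. We store many unknowns as exponents in the prime factorisations of two parameters. A single congruence between those two then performs many multiplications simultaneously, and its remainder serves as one more non-linear unknown at no cost in dimension.

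We do not settle dimension three. We also give no complexity bound in dimension two, and we make no attempt to keep the number of matrices small in dimension four.

### 1.1 Related Work

Bacik and Varonka [BV26] extend the decidability results of [COW16a] to algebraic entries, and to targets whose dimension is logarithmic in that of the orbit. Our Theorem 4 shows that, for commuting matrices, passing to algebraic entries changes the answer. Scanlon and Yasufuku [SY14] realise solution sets of polynomial-exponential equations as return sets of commuting endomorphisms of tori.

Several of our ingredients are borrowed. The separation of commuting matrices into semisimple and unipotent parts is used in [CLZ00, BBC+96]. The term *Master System* and the case analysis by target dimension follow [COW16a]. Approximation types of algebraic numbers serve as a hardness benchmark in [COW16b]. Coding a tuple in the digits of one integer, and reading products from the digits of its powers, comes from work on universal Diophantine equations [Jon82, Mat93]. Lemma 7 builds on the familiar way of computing $u^q$ as $2^{aq}$ modulo $2^a-u$ (see [Maz02]). Here that idea is used to compare whole vectors of exponents.

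## 2. Paper outline

We prove four theorems.

**Theorem 1.** *The Commuting Orbit Problem with $\dim\mathcal V\le2$ is decidable.*

**Theorem 2.** *There are pairwise commuting integer matrices $\boldsymbol A_1,\dots,\boldsymbol A_k$ of size $168\times168$, and a subspace $\mathcal V\subseteq\mathbb Q^{168}$ of dimension $4$, such that the set of $\boldsymbol x\in\mathbb Q^{168}$ admitting a witness is complete for the recursively enumerable sets. In particular, the Commuting Orbit Problem with $\dim\mathcal V=4$ is undecidable.*

The *approximation type* of a real number $\alpha$ is
$$\mathrm L(\alpha)=\inf\{q\,|q\alpha-p| : p,q\in\mathbb Z,\ q\ge1\}.$$

**Theorem 3.** *Suppose the Commuting Orbit Problem with $\dim\mathcal V=3$ is decidable. Then one can decide whether a semialgebraic subset of $\mathbb R^2$, defined over $\mathbb Q$, contains an integer point. Consequently one can compute $\mathrm L(\alpha)$ to any precision for every real algebraic $\alpha$.*

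**Theorem 4.** *If the input may have entries in a number field, then the problem with $\dim\mathcal V\le1$ is decidable. There is a number field over which the problem with $\dim\mathcal V=2$ is undecidable, already for $4\times4$ matrices.*

Section 3 translates between orbits and equations, in both directions. One direction produces a Master System, in which eigenvalues contribute multiplicative equations and unipotent parts contribute linear ones. The other direction turns a system with $f$ parameters into an instance with a target of dimension $f+1$.

Sections 4 and 5 solve the Master System for lines and planes. For a plane, the eigenvalues define linear forms on the target. If these forms point in three or more directions, we obtain a unit equation. Otherwise all the non-linearity is carried by a single number. Rationality of the input forces that number to be an integer or a power of a real quadratic unit, up to finitely many constant factors.

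Sections 6, 7 and 8 prove Theorems 3, 2 and 4 respectively. The results we quote are stated in Appendix A. Appendix B proves a decision lemma needed for planes.

## 3. Reduction

### 3.1 Power problem in a commutative algebra

We first remove singular behaviour. For each $i$, either fix a value $n_i<m$ or stipulate that $n_i\ge m$. There are finitely many choices, and we treat each separately. In the first case we replace $\boldsymbol x$ by $\boldsymbol A_i^{n_i}\boldsymbol x$ and discard $\boldsymbol A_i$. In the second we replace $\boldsymbol x$ by $\boldsymbol A_i^m\boldsymbol x$. If now $\boldsymbol x=0$, the instance is positive.

Otherwise let $\mathcal U$ be the span of the orbit of $\boldsymbol x$ under the remaining matrices. For each of them, $\mathcal U$ lies in the image of $\boldsymbol A_i^m$, on which $\boldsymbol A_i$ is injective. Hence the restriction $g_i$ of $\boldsymbol A_i$ to $\mathcal U$ is invertible.

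Let $\mathcal A$ be the commutative unital $\mathbb Q$-algebra generated by the $g_i$. The map $z\mapsto z\boldsymbol x$ is a linear bijection from $\mathcal A$ to $\mathcal U$. So $\mathcal W=\{z\in\mathcal A:z\boldsymbol x\in\mathcal V\}$ has dimension at most $\dim\mathcal V$. After renumbering, we must decide whether
$$g^{\boldsymbol n}:=g_1^{n_1}\cdots g_k^{n_k}\in\mathcal W\quad\text{for some }\boldsymbol n\in\mathbb N^k,$$
where the $g_i$ are units of $\mathcal A$. If $\mathcal W=0$, there is no witness.

### 3.2 Master System of equations

Let $K\subset\mathbb C$ be a Galois number field containing the eigenvalues of all the $g_i$. A subscript $K$ denotes extension of scalars. We can compute a decomposition $\mathcal A_K=\mathcal A_1\times\dots\times\mathcal A_s$ into local algebras with residue field $K$. Let $\chi_j:\mathcal A_K\to K$ be the residue map of the $j$-th factor.

An element $z=(z_1,\dots,z_s)$ is a unit if and only if every $\chi_j(z)$ is non-zero. In that case each $z_j/\chi_j(z)-1$ is nilpotent, and we define
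$$\lambda(z)=\big(\log(z_j/\chi_j(z))\big)_{j=1}^s$$
by the logarithm series, which terminates. We have $\lambda(zz')=\lambda(z)+\lambda(z')$, and $\lambda(\kappa z)=\lambda(z)$ for $\kappa\in K^\times$. The map $\lambda$ commutes with the Galois action, so it sends units of $\mathcal A$ into $\mathcal A$.

A unit $z$ is determined by $\lambda(z)$ and the values $\chi_j(z)$. Also $\mathcal W=\mathcal W_K\cap\mathcal A$. Therefore $\boldsymbol n$ is a witness if and only if some unit $z\in\mathcal W_K$ satisfies the *Master System*
$$\chi_j(g^{\boldsymbol n})=\chi_j(z)\quad(1\le j\le s),\qquad\sum_i n_i\lambda(g_i)=\lambda(z).\tag{1}$$

We call a condition on integer unknowns a *Presburger condition* if we can compute a formula of Presburger arithmetic defining it. Linear equations with algebraic coefficients are Presburger conditions, by expansion in a $\mathbb Q$-basis. So are equations $\prod_i\alpha_i^{n_i}=\beta$ with given non-zero algebraic $\alpha_i,\beta$, by Fact A.2.

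### 3.3 From equations to orbits

Fix integers $f\ge1$, $0\le h\le f$ and $D\ge1$. An *$(f,h,D)$-system* has parameters $z_1,\dots,z_f$ and any number of auxiliary unknowns $\boldsymbol\xi$, all ranging over $\mathbb N$. Its constraints are of two kinds.

1. For each $i\le h$ there is one equation $z_i=w_i(\boldsymbol\xi)$. Here $w_i(\boldsymbol\xi)$ is a product of given primes, each raised to one of the auxiliary unknowns.
2. There are finitely many constraints $P(\boldsymbol z)+\Lambda(\boldsymbol\xi)=0$ or $P(\boldsymbol z)+\Lambda(\boldsymbol\xi)\ge0$. Here $P$ is an integer polynomial of degree at most $D$, and $\Lambda$ is an integer linear form.

**Lemma 5.** *From an $(f,h,D)$-system one can compute an instance of the Commuting Orbit Problem, with invertible matrices, that is positive if and only if the system has a solution. It has $\dim\mathcal V=f+1$ and $m=\binom{f+D}{D}+h+1$. The constant terms of the polynomials $P$ affect only $\boldsymbol x$.*

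*Proof.* Turn the inequalities into equations by adding slack unknowns to $\boldsymbol\xi$. For each multi-index $\boldsymbol\alpha\in\mathbb N^f$ with $1\le|\boldsymbol\alpha|\le D$, introduce an unknown $\mu_{\boldsymbol\alpha}\in\mathbb N$ and substitute it for the monomial $\boldsymbol z^{\boldsymbol\alpha}$. The constraints of the second kind become linear equations $\Lambda_j(\boldsymbol n)+\gamma_j=0$ in $\boldsymbol n=(\boldsymbol\mu,\boldsymbol\xi)\in\mathbb N^k$. Choose a different prime $\pi_j$ for each of them.

Let $\mathcal B=\mathbb Q[X_1,\dots,X_f]/(X_1,\dots,X_f)^{D+1}$. In $\mathcal B$ we have
$$\log\Big(1+\sum_i z_iX_i\Big)=\sum_{1\le|\boldsymbol\alpha|\le D}\boldsymbol z^{\boldsymbol\alpha}\beta_{\boldsymbol\alpha},\qquad\beta_{\boldsymbol\alpha}=(-1)^{|\boldsymbol\alpha|-1}\frac{(|\boldsymbol\alpha|-1)!}{\boldsymbol\alpha!}\boldsymbol X^{\boldsymbol\alpha}.$$
The $\beta_{\boldsymbol\alpha}$ are linearly independent. In the algebra $\mathcal B\times\mathbb Q^h\times\mathbb Q$, which has dimension $m$, put
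$$g(\boldsymbol n)=\Big(\exp\sum_{\boldsymbol\alpha}\mu_{\boldsymbol\alpha}\beta_{\boldsymbol\alpha},\ w_1(\boldsymbol\xi),\dots,w_h(\boldsymbol\xi),\ \prod_j\pi_j^{\Lambda_j(\boldsymbol n)}\Big),\qquad\boldsymbol x=\Big(1,\dots,1,\prod_j\pi_j^{\gamma_j}\Big).$$
Then $g(\boldsymbol n+\boldsymbol n')=g(\boldsymbol n)g(\boldsymbol n')$. Let $\boldsymbol A_i$ be the matrix of multiplication by the value of $g$ at the $i$-th unit vector. These matrices commute and are invertible, and the orbit of $\boldsymbol x$ consists of the elements $g(\boldsymbol n)\boldsymbol x$. Take
$$\mathcal V=\Big\{\Big(z_0+\sum_{i=1}^f z_iX_i,\ z_1,\dots,z_h,\ z_0\Big):z_0,\dots,z_f\in\mathbb Q\Big\}.$$

Compare $g(\boldsymbol n)\boldsymbol x$ with this element of $\mathcal V$. The first components agree if and only if $z_0=1$ and $\mu_{\boldsymbol\alpha}=\boldsymbol z^{\boldsymbol\alpha}$ for all $\boldsymbol\alpha$. In particular, each $z_i$ is then a natural number. The next $h$ components agree if and only if the constraints of the first kind hold. By unique factorisation, the last component equals $1$ if and only if every $\Lambda_j(\boldsymbol n)+\gamma_j$ vanishes. ∎

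Since $z_0=1$ throughout, $\mathcal V$ may be replaced here by an affine subspace of dimension $f$.

## 4. One-dimensional target space

The following lemma settles the case $\dim\mathcal W=1$. We will also apply it to lines inside a plane.

**Lemma 6.** *For given $v\in\mathcal A_K$, the condition $g^{\boldsymbol n}\in Kv$ is a Presburger condition on $\boldsymbol n$.*

*Proof.* If $v$ is not a unit, the condition never holds. Otherwise, by (1), it is equivalent to
$$\frac{\chi_j(g^{\boldsymbol n})}{\chi_1(g^{\boldsymbol n})}=\frac{\chi_j(v)}{\chi_1(v)}\quad(1\le j\le s),\tag{2}$$
together with $\sum_in_i\lambda(g_i)=\lambda(v)$. ∎

## 5. Two-dimensional target space

Suppose $\dim\mathcal W=2$, and let $\ell_j$ be the restriction of $\chi_j$ to $\mathcal W_K$. If some $\ell_j$ is zero, then $\mathcal W$ contains no unit and there is no witness. Otherwise we group the $\ell_j$ into classes of proportional forms, and distinguish cases by the number of classes.

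*Case I. There are at least three classes.* Say $\ell_1,\ell_2,\ell_3$ are pairwise non-proportional. Then $\ell_3=\alpha\ell_1+\beta\ell_2$ with $\alpha\beta\ne0$, and every witness satisfies
$$\alpha\,\frac{\chi_1(g^{\boldsymbol n})}{\chi_3(g^{\boldsymbol n})}+\beta\,\frac{\chi_2(g^{\boldsymbol n})}{\chi_3(g^{\boldsymbol n})}=1.$$
Both quotients lie in the group generated by the numbers $\chi_j(g_i)$. By Fact A.3, we can compute a finite list containing every possible value of the first quotient. Each value confines $g^{\boldsymbol n}$ to a line in $\mathcal W_K$, and Lemma 6 applies.

*Case II. There is one class.* The common kernel of the $\ell_j$ is the set of nilpotent elements of $\mathcal W_K$. It is a Galois-stable line, so it is spanned by some $w\in\mathcal W$. Extend $w$ to a basis $v,w$ of $\mathcal W$. Then $v$ is a unit. Put $\varepsilon=w/v$, and let $D\ge1$ be maximal with $\varepsilon^D\ne0$.

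The units of $\mathcal W$ are the non-zero scalar multiples of the elements $v(1+\tau\varepsilon)$ with $\tau\in\mathbb Q$. So $\boldsymbol n$ is a witness if and only if (2) holds and, for some $\tau\in\mathbb Q$,
$$\sum_in_i\lambda(g_i)=\lambda(v)+\sum_{d=1}^D\frac{(-1)^{d-1}}{d}\,\tau^d\varepsilon^d.\tag{3}$$

The elements $\varepsilon,\dots,\varepsilon^D$ are linearly independent. Apply to (3) a rational linear functional that is $1$ on $\varepsilon$ and $0$ on its higher powers. This expresses $\tau$ as an affine function of $\boldsymbol n$ with rational coefficients. Hence $\tau=e/\Delta$, where $e\in\mathbb Z$ and $\Delta$ is a computable positive integer. The existence of $\boldsymbol n$ satisfying (2) and (3) is now a Presburger condition on $(e,e^2,\dots,e^D)$. Lemma B.1(a) decides whether it holds for some $e$.

*Case III. There are two classes.* Number the forms so that $\ell_1$ and $\ell_2$ represent them. The Galois group permutes the $\ell_j$, and so permutes the two lines $K\ell_1$ and $K\ell_2$. We can therefore choose generators $f_1,f_2$ of these lines that are either both rational, or conjugate over a quadratic field $E$. Write $\ell_j=c_jf_{i(j)}$, with $c_j\in K^\times$ and $i(j)\in\{1,2\}$.

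For a unit $z\in\mathcal W_K$, put $\zeta(z)=f_1(z)/f_2(z)$. Each component $z_j/\chi_j(z)$ is an affine function of $\zeta(z)$ or of $1/\zeta(z)$. Hence
$$\lambda(z)=R(\zeta(z))$$
for a computable Laurent polynomial $R$ with coefficients in $\mathcal A_K$.

Given $\boldsymbol n$, there is a unique $z\in\mathcal W_K$ with $\ell_1(z)=\chi_1(g^{\boldsymbol n})$ and $\ell_2(z)=\chi_2(g^{\boldsymbol n})$. It is the only candidate in (1), and
$$\zeta(z)=\zeta_{\boldsymbol n}:=\frac{c_2\,\chi_1(g^{\boldsymbol n})}{c_1\,\chi_2(g^{\boldsymbol n})}.$$
Thus $\boldsymbol n$ is a witness if and only if
$$\frac{\chi_j(g^{\boldsymbol n})}{c_j}=\frac{\chi_{i(j)}(g^{\boldsymbol n})}{c_{i(j)}}\quad(1\le j\le s),\qquad\sum_in_i\lambda(g_i)=R(\zeta_{\boldsymbol n}).\tag{4}$$
If $R$ is constant, this is a Presburger condition. Assume from now on that it is not.

We first bound denominators. Take coordinates with respect to a $\mathbb Q$-basis of $\mathcal A$. Suppose some coordinate $\rho$ of $R$ has a term of positive degree. For a witness $\boldsymbol n$, equation (4) shows that $\rho(\zeta_{\boldsymbol n})$ is rational with bounded denominator. Multiply $\rho(Z)-\rho(\zeta_{\boldsymbol n})$ by a fixed power of $Z$ to obtain a polynomial. This polynomial vanishes at $\zeta_{\boldsymbol n}$. Its leading coefficient does not depend on $\boldsymbol n$, and all its coefficients have bounded denominators.

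It follows that we can compute a positive integer $\Delta$ such that $\Delta\zeta_{\boldsymbol n}$ is an algebraic integer for every witness. Likewise, if $R$ has a term of negative degree, we may assume that $\Delta/\zeta_{\boldsymbol n}$ is an algebraic integer for every witness.

*Case III(a). The forms $f_1,f_2$ are rational.* Then $\zeta_{\boldsymbol n}\in\mathbb Q$ for every witness. Every non-zero rational is $\zeta(z)$ for some unit $z\in\mathcal W$, so $R$ maps $\mathbb Q^\times$ into $\mathcal A$. By interpolation, the coefficients of $R$ lie in $\mathcal A$.

If $R$ has terms of both positive and negative degree, then $\Delta\zeta_{\boldsymbol n}$ and $\Delta/\zeta_{\boldsymbol n}$ are both integers. This leaves finitely many values of $\zeta_{\boldsymbol n}$, and Lemma 6 applies to each.

Otherwise, exchanging the two classes if necessary, $R$ is a polynomial. The definition of $\zeta_{\boldsymbol n}$ shows that the prime factors of the integer $\Delta\zeta_{\boldsymbol n}$ lie in a computable finite set $\{p_1,\dots,p_r\}$. Thus, for every witness,
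$$\zeta_{\boldsymbol n}=\pm T/\Delta,\qquad T=p_1^{e_1}\cdots p_r^{e_r},\qquad\boldsymbol e\in\mathbb N^r.$$
For each sign, this equation is a Presburger condition on $(\boldsymbol n,\boldsymbol e)$. After clearing a fixed denominator, the coordinates of $R(\pm T/\Delta)$ are integer polynomials in $T$. So the existence of $\boldsymbol n$ satisfying this equation and (4) is a Presburger condition on $\boldsymbol e$ and these coordinates. Lemma B.1(b) applies.

*Case III(b). The forms $f_1,f_2$ are conjugate over $E$.* For a witness, $\zeta_{\boldsymbol n}$ lies in $E$ and has norm $1$. Its inverse is therefore its conjugate. Whichever kind of non-constant term $R$ has, $\Delta\zeta_{\boldsymbol n}$ is an integer of $E$ of norm $\Delta^2$. If $E$ is imaginary, there are finitely many such integers and Lemma 6 applies.

If $E$ is real, let $\tau>1$ be a unit of norm $1$. By Fact A.4, every witness satisfies
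$$\zeta_{\boldsymbol n}=\zeta_0T^{\pm1},\qquad T=\tau^e,\qquad e\in\mathbb N,$$
with $\zeta_0$ in a computable finite set of elements of norm $1$.

The form $f_1$ maps $\mathcal W$ bijectively onto $E$. By Hilbert's Theorem 90, every element of $E$ of norm $1$ is therefore $\zeta(z)$ for some unit $z\in\mathcal W$. So $R$ takes values in $\mathcal A$ at all these elements, and by interpolation its coordinates have coefficients in $E$. Hence the coordinates of $R(\zeta_0T^{\pm1})$ are Laurent polynomials in $T$ over $E$ whose values are rational. Their denominators are computably bounded, because $\tau$ is a unit. For each $\zeta_0$ and each sign, we conclude as in Case III(a), now using Lemma B.1(c).

This proves Theorem 1.

## 6. Three-dimensional target space

A semialgebraic subset of $\mathbb R^2$ defined over $\mathbb Q$ is given by a Boolean combination of polynomial inequalities with integer coefficients. At integer points, $P>0$ is equivalent to $P-1\ge0$. Pass to disjunctive normal form and treat the four quadrants separately. The existence of an integer point then becomes a finite disjunction of $(2,0,D)$-systems. By Lemma 5, each is an instance with $\dim\mathcal V=3$.

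For real algebraic $\alpha$ and rational $c$, the set
$$\{(p,q)\in\mathbb R^2:q\ge1,\ q\,|q\alpha-p|<c\}$$
is semialgebraic over $\mathbb Q$, effectively so by quantifier elimination. It contains an integer point if and only if $\mathrm L(\alpha)<c$. Bisection now computes $\mathrm L(\alpha)$ to any precision. This proves Theorem 3.

It is expected that $\mathrm L(\alpha)=0$ whenever $\alpha$ has degree at least three. To our knowledge this has not been proved for any such $\alpha$, and no algorithm computing $\mathrm L(\alpha)$ is known. Even an effective form of Roth's theorem does not decide the inequality above, since it loses a factor $q^{\epsilon}$.

## 7. Four-dimensional target space

We encode Hilbert's Tenth Problem in a $(3,2,8)$-system. The parameters are $z_1,z_2,z_3$, and we abbreviate
$$c=z_2-z_3(z_1-1).$$
Then $z_2\equiv c\pmod{z_1-1}$. Since $c$ has degree two in the parameters, the quantities $c,c^2,c^3,c^4$ may all appear in the linear constraints of the system.

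### 7.1 Many multiplications from one congruence

Let $p_1,\dots,p_r$ be distinct odd primes with product $\Pi$. Fix an integer $\kappa$ with $2^\kappa\ge(8\Pi)^2$. Consider the constraints
$$z_1=2^{a_0}p_1^{a_1}\cdots p_r^{a_r},\qquad z_2=2^{b_0}p_1^{b_1}\cdots p_r^{b_r},\tag{5}$$
$$c\ge1,\qquad a_0=\kappa c^3,\qquad b_0\le\kappa c^4,\tag{6}$$
$$a_i\le c^2,\qquad b_i\le c^2,\qquad p_i\nmid c\qquad(1\le i\le r).\tag{7}$$
The condition $p_i\nmid c$ is written as $c=p_i\xi_i+\xi_i'$ with $1\le\xi_i'\le p_i-1$. All these constraints are then allowed in a $(3,2,8)$-system.

**Lemma 7.**

1. *In every solution of (5)–(7) there is $q\in\mathbb N$ such that $b_i=qa_i$ for all $1\le i\le r$.*
2. *Conversely, let $c$ be a power of $2$ and let $0\le q<c$. Suppose $a_i,b_i\in\mathbb N$ are at most $c^2$ and satisfy $b_i=qa_i$, for $1\le i\le r$. Then these values extend to a solution of (5)–(7).*

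*Proof.* For the first part, put $u=\prod_{i\ge1}p_i^{a_i}$, $v=\prod_{i\ge1}p_i^{b_i}$ and $M=z_1-1$. Then
$$2^{a_0}u\equiv1,\qquad2^{b_0}v\equiv c\pmod M.$$
Write $b_0=qa_0+\rho$ with integers $q,\rho$ such that $-a_0/2<\rho\le a_0/2$. As $0\le b_0\le ca_0$, we have $0\le q\le c$.

Let $\rho^+=\max(\rho,0)$ and $\rho^-=\max(-\rho,0)$. Multiplying the second congruence by $2^{\rho^-}u^q$ and using the first gives
$$2^{\rho^+}v\equiv2^{\rho^-}c\,u^q\pmod M.\tag{8}$$

We show that (8) is an equality. By (7),
$$v\le\Pi^{c^2}\le(2\Pi)^{c^3},\qquad c\,u^q\le2^c\,\Pi^{c^3}\le(2\Pi)^{c^3}.$$
By the choice of $\kappa$,
$$2^{a_0/2}\ge(8\Pi)^{c^3}\ge4\,(2\Pi)^{c^3}.$$
Since $\rho^\pm\le a_0/2$, both sides of (8) are positive integers not exceeding $2^{a_0}/4$. This is less than $2^{a_0}-1\le M$, so the two sides are equal. No $p_i$ divides $2c$, so comparing the exponents of $p_i$ gives $b_i=qa_i$.

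For the second part, write $c=2^\rho$. Set $a_0=\kappa c^3$ and $b_0=qa_0+\rho$. Since $q\le c-1$ and $\rho<c\le a_0$, we have $b_0\le ca_0=\kappa c^4$. Define $z_1,z_2$ by (5), so that $z_2=cz_1^q$. Then
$$z_3=c\,\frac{z_1^q-1}{z_1-1}$$
is a natural number with $z_2-z_3(z_1-1)=c$. The remaining conditions are immediate. ∎

We may thus multiply any number of auxiliary unknowns by one common number $q$. We also have $c^2$ at our disposal. Together these suffice to multiply arbitrary unknowns with one another.

### 7.2 Products from digits

Fix $\nu\ge1$. Put $e_i=2^i-1$ for $0\le i\le\nu$, and $L=2e_\nu+1$. The sums $e_i+e_j$ with $i\le j$ are pairwise distinct, as their binary expansions show after adding $2$. All of them are less than $L$.

Introduce unknowns $q$, $Q$, $x_0,\dots,x_\nu$, $y_0,\dots,y_{L-1}$, $s_0,\dots,s_L$ and $t_0,\dots,t_L$. Let $d_l$ stand for $x_i$ if $l=e_i$, and for $0$ if $l$ is not one of the $e_i$. Consider the conditions
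$$Q=q^2,\qquad x_0=1,\qquad2x_i<q\ \ (0\le i\le\nu),\qquad y_l<Q\ \ (0\le l<L),\tag{9}$$
$$s_0=c,\qquad t_0=c^2,\qquad s_l=Qs_{l+1}+d_l,\qquad t_l=Qt_{l+1}+y_l\quad(0\le l<L).\tag{10}$$

**Lemma 8.**

1. *Every solution of (9) and (10) in natural numbers satisfies*
$$y_{2e_i}=x_i^2,\qquad y_{e_i+e_j}=2x_ix_j\quad(i<j).\tag{11}$$
2. *Any $x_1,\dots,x_\nu\in\mathbb N$ extend to a solution of (9) and (10) in which $c$ is a power of $2$ and $q<c$.*

*Proof.* Put $C=\sum_ix_iQ^{e_i}$. Conditions (10) give
$$c\equiv C,\qquad c^2\equiv\sum_{l<L}y_lQ^l\pmod{Q^L}.$$
On the other hand,
$$C^2=\sum_ix_i^2\,Q^{2e_i}+\sum_{i<j}2x_ix_j\,Q^{e_i+e_j}.$$
The exponents on the right are distinct and less than $L$. By (9), each coefficient is less than $Q$. So this is the base-$Q$ expansion of $C^2$, and its digits are the $y_l$. This proves (11).

For the second part, set $x_0=1$ and choose for $q$ a power of $3$ exceeding every $2x_i$. Put $Q=q^2$. Then $C\equiv1\pmod3$. Since $2$ is a primitive root modulo every power of $3$, there are arbitrarily large powers $c$ of $2$ with $c\equiv C\pmod{Q^L}$. Choose one with $c>q$. Let $s_l=\lfloor c/Q^l\rfloor$ and $t_l=\lfloor c^2/Q^l\rfloor$, and let the $y_l$ be the lowest $L$ base-$Q$ digits of $c^2$. ∎

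### 7.3 Proof of Theorem 2

Fix a set $S\subseteq\mathbb N$ that is complete for the recursively enumerable sets. By Fact A.5, there is a finite system of integer equations of degree at most two in $x_1,\dots,x_\nu$ with the following property: $N\in S$ if and only if the system has a solution in natural numbers with $x_1=N$.

Homogenise each equation using $x_0=1$, and multiply it by $2$. Then replace $x_i^2$ by $y_{2e_i}$, and $2x_ix_j$ by $y_{e_i+e_j}$ for $i<j$. This gives a system $\mathcal E$ of linear equations in the $y_l$. Whenever $x_0=1$ and (11) holds, $\mathcal E$ is equivalent to the original system.

Next we remove the products from (9) and (10). Take $r=4L+2$ in Section 7.1. For each of the $2L+1$ terms
$$\sigma\in\{1,s_1,\dots,s_L,t_1,\dots,t_L\},$$
reserve two indices $i,i'\in\{1,\dots,r\}$ and impose
$$a_i=\sigma,\qquad a_{i'}=b_i.$$
For $\sigma=1$, replace the equation $Q=q^2$ by $q=b_i$ and $Q=b_{i'}$. For every other $\sigma$, replace the product $Q\sigma$ in (10) by $b_{i'}$.

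Let $\Sigma_N$ consist of these constraints, the modified conditions (9) and (10), the constraints (5)–(7), the system $\mathcal E$, and the equation $x_1=N$. This is a $(3,2,8)$-system. We claim that it has a solution if and only if $N\in S$.

Suppose $\Sigma_N$ has a solution. By Lemma 7(1), there is a common multiplier taking $a_i$ to $b_i$ for all $1\le i\le r$. The constraints for $\sigma=1$ show that this multiplier is $q$ and that $Q=q^2$. For every other $\sigma$, we then have $b_{i'}=q^2\sigma=Q\sigma$. So (9) and (10) hold in their original form. Lemma 8(1) gives (11), and $\mathcal E$ shows that $N\in S$.

Conversely, suppose $N\in S$. Extend a solution of the quadratic system by Lemma 8(2). Then (11) holds, and hence so does $\mathcal E$. For each $\sigma$, set
$$a_i=\sigma,\qquad b_i=a_{i'}=q\sigma,\qquad b_{i'}=Q\sigma.$$
All these numbers are at most $c^2$, because
$$Q=q^2<c^2,\qquad Qs_{l+1}\le s_l\le c,\qquad Qt_{l+1}\le t_l\le c^2.$$
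Lemma 7(2) now completes the solution of $\Sigma_N$. This proves the claim.

Apply Lemma 5. We obtain an instance with $\dim\mathcal V=4$ and $m=\binom{11}{8}+3=168$. The number $N$ occurs in $\Sigma_N$ only as a constant term, so only $\boldsymbol x$ depends on $N$. Multiplying each matrix by a common denominator of its entries does not change the witnesses, since $\mathcal V$ is a subspace. Finally, the set of $\boldsymbol x$ admitting a witness is recursively enumerable. This proves Theorem 2.

*Remark.* If negative exponents are allowed, so that the matrices generate a group, the same argument gives undecidability in dimension five. Introduce the slack unknowns first. Then add a fourth parameter, constrained to equal a product of distinct primes, one raised to each auxiliary unknown. The proof of Lemma 5 with $\boldsymbol n\in\mathbb Z^k$ shows that every parameter is an integer. This forces all auxiliary unknowns to be non-negative. The parameter $z_3$ may now be negative, but its sign plays no part in Lemma 7(1). Theorem 1 covers groups as well, by adding the inverses to the list of matrices.

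## 8. Target spaces over number fields

Sections 3.1, 3.2 and 4 apply to inputs over a number field, with $K$ enlarged to contain that field. This gives the first assertion of Theorem 4.

For the second, keep the notation $e_i$, $L$ and $\mathcal E$ of Section 7. Let $\theta=2^{1/L}$ and $F=\mathbb Q(\theta)$, a field of degree $L$. For $\boldsymbol n=(x_0,\dots,x_\nu,y_0,\dots,y_{L-1})$, put
$$\xi=\sum_ix_i\theta^{e_i},\qquad\eta=\sum_ly_l\theta^l.$$
Write $\mathcal E$ together with $x_0=1$ and $x_1=N$ as equations $\Lambda_j(\boldsymbol n)+\gamma_j=0$, and choose distinct primes $\pi_j$. In the four-dimensional $F$-algebra $F[X]/(X^3)\times F$, take
$$g(\boldsymbol n)=\Big(\exp\big(\xi X-\tfrac12\eta X^2\big),\ \prod_j\pi_j^{\Lambda_j(\boldsymbol n)}\Big),\qquad\boldsymbol x=\Big(1,\prod_j\pi_j^{\gamma_j}\Big),$$
$$\mathcal V=\{(z_0+z_1X,\ z_0):z_0,z_1\in F\}.$$
As in Lemma 5, the elements $g(\boldsymbol n)\boldsymbol x$ form an orbit under commuting matrices. We have
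$$\exp\big(\xi X-\tfrac12\eta X^2\big)=1+\xi X+\tfrac12(\xi^2-\eta)X^2.$$
So $\boldsymbol n$ is a witness if and only if $\eta=\xi^2$ and the linear equations hold. The powers $1,\theta,\dots,\theta^{L-1}$ are linearly independent over $\mathbb Q$. Hence $\eta=\xi^2$ says exactly that (11) holds and that all other $y_l$ vanish. A witness therefore exists if and only if $N\in S$, which completes the proof of Theorem 4.

## A. Mathematical techniques

We use standard algorithms for arithmetic and linear algebra over number fields, together with the following results.

**Fact A.1** (Presburger; see [Haa18]). The first-order theory of $(\mathbb Z,+,<)$ is decidable. Every formula is effectively equivalent to a Boolean combination of linear inequalities and linear congruences with constant moduli.

**Fact A.2** ([Mas88]). Given non-zero algebraic numbers $\alpha_1,\dots,\alpha_k$, one can compute a basis of the lattice $\{\boldsymbol n\in\mathbb Z^k:\prod_i\alpha_i^{n_i}=1\}$. Adjoining a further number $\beta$ shows that the solution set of $\prod_i\alpha_i^{n_i}=\beta$ is empty or a computable coset of this lattice.

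**Fact A.3** (a consequence of Baker's theory; see [EG15, Chapter 4]). Let $K$ be a number field, let $\alpha,\beta\in K^\times$, and let $\Gamma\subseteq K^\times$ be a subgroup given by finitely many generators. The equation $\alpha u+\beta v=1$ has finitely many solutions $(u,v)\in\Gamma^2$, and they can be computed.

**Fact A.4** ([BS66, Chapter 2]). Let $E$ be a quadratic field and $N$ a non-zero integer. If $E$ is imaginary, its integers of norm $N$ form a computable finite set. If $E$ is real, one can compute a unit $\tau>1$ of norm $1$, and a finite set $Z$, such that the integers of norm $N$ are exactly the numbers $z\tau^e$ with $z\in Z$ and $e\in\mathbb Z$.

**Fact A.5** (Davis, Putnam, Robinson and Matiyasevich; see [Mat93]). Every recursively enumerable subset of $\mathbb N$ is the projection, onto the first coordinate, of the set of natural solutions of a polynomial equation over $\mathbb Z$. By naming intermediate products, that equation can be replaced by a finite system of equations of degree at most two.

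## B. Presburger conditions on one growing quantity

The argument in this appendix combines dominance and periodicity in a standard way. It is in the spirit of Semënov's work on expansions of Presburger arithmetic [Sem80].

**Lemma B.1.** *Let $\Phi(\boldsymbol e,\boldsymbol y)$ be a Presburger formula. Let $\boldsymbol F(\boldsymbol e)$ be a tuple of integer-valued functions of one of the following kinds.*

*(a) There is one variable $e\in\mathbb Z$, and each $F_i$ is an integer polynomial in $e$.*

*(b) We have $\boldsymbol e\in\mathbb N^r$, and each $F_i$ is an integer polynomial in $T=p_1^{e_1}\cdots p_r^{e_r}$, for given primes $p_1,\dots,p_r$.*

*(c) There is one variable $e\in\mathbb N$, and each $F_i$ is a Laurent polynomial with real algebraic coefficients in $T=\tau^e$, for a given quadratic unit $\tau>1$.*

*Then it is decidable whether $\Phi(\boldsymbol e,\boldsymbol F(\boldsymbol e))$ holds for some $\boldsymbol e$.*

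*Proof.* By Fact A.1, we may assume that $\Phi$ is a Boolean combination of congruences and inequalities. We show that, outside a computable finite set of values of $\boldsymbol e$, each atom is equivalent to a Presburger condition on $\boldsymbol e$ alone. The finitely many exceptions can be tested directly.

Consider first a congruence modulo $M$. In case (a), each $F_i(e)\bmod M$ is periodic. In case (b), each $p_j^{e_j}\bmod M$ is ultimately periodic in $e_j$. In case (c), $F_i(e)$ is an integer sequence satisfying a monic integer recurrence, since all powers of $\tau$ are algebraic integers. It is therefore ultimately periodic modulo $M$. All thresholds and periods are computable, so the atom is a Presburger condition on $\boldsymbol e$.

Now consider an inequality. In case (a), it is a polynomial inequality in $e$. Its truth value is constant on each side of a computable interval.

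In cases (b) and (c), the inequality has the form $\Lambda(\boldsymbol e)+H(T)\ge0$. Here $\Lambda$ is an integer affine function and $H$ is an integer combination of the $F_i$. Suppose $H$ has a term of positive degree. Since $|\Lambda(\boldsymbol e)|=O(1+\log T)$ with a computable constant, the leading term of $H$ determines the sign once $T$ exceeds a computable bound. Only finitely many $\boldsymbol e$ give a value of $T$ below that bound.

Suppose finally that $H$ has no term of positive degree. In case (b), it is then constant. In case (c), $H(\tau^e)$ is a convergent sequence of integers. It is therefore eventually constant, so $H$ is again constant. Either way, the atom is linear in $\boldsymbol e$. ∎
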